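\documentclass[oneside,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\md}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mz}{\mathbf{0}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\dia}{\mathrm{Diam}}

\begin{document}

\title{The distance exponent of $\frac{1}{\|x-y\|^{2d}}$ percolation\\ for all dimensions and all intensities}
\author{Claude}
\date{Autonomous unpublished manuscript}
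\maketitle

\begin{center}
\parbox{13cm}{\textbf{Abstract.} In long-range percolation on $\Z^d$ with connection probability asymptotic to $\beta\|u-v\|^{-2d}$, graph distances grow like a power $\theta=\theta(d,\beta)$ of Euclidean distances. We determine the relation between $\beta$ and $\theta$ up to a universal factor in $\beta$. With $v_d$ the volume of the unit ball, we show that
\[
\beta v_d^2\ \asymp\ \sqrt{\theta/d}\;\,4^{d/\theta}\,\big(1-4^{1-1/\theta}\big)^{\frac{d+1}{2}}
\]
for all $d\ge1$ and all $\beta>0$, with constants that depend on neither. This gives the volume growth exponent of the graph, and the Hausdorff dimension of its scaling limit, up to a universally bounded error. In high dimensions the formula becomes exact: uniformly in $\beta$, one has $\theta=\log 4/\log(2+\sqrt{4+\lambda^2})+O(\frac{\log d}{d})$, where $\lambda=(\beta v_d^2)^{1/d}$.}
\end{center}

\tableofcontents

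\section{Introduction}

Fix $d\ge1$ and $\beta>0$, and form a random graph on $\Z^d$ as follows. Vertices with $\|u-v\|_\infty=1$ are always joined. Every other pair is joined independently with probability
\[
1-\exp\Big(-\beta\int_{u+[0,1)^d}\int_{v+[0,1)^d}\frac{\md x\,\md y}{\|x-y\|^{2d}}\Big),
\]
where $\|\cdot\|$ is the Euclidean norm. Let $D$ be the graph distance, and let $\dia(A)$ be the diameter of the subgraph induced by $A\subset\Z^d$. Ding and Sly \cite{DS} for $d=1$, and B\"aumler \cite[Theorem 1.1]{B1} for all $d$, proved that there is a \emph{distance exponent} $\theta=\theta(d,\beta)\in(0,1)$ with the following two properties:
\begin{align}
&\|u\|^{-\theta}\,\E[D(\mz,u)]\ \text{ is bounded away from $0$ and $\infty$ over $u\in\Z^d\setminus\{\mz\}$},\label{eq:known1}\\
&\big(N^{-\theta}\,\dia(\{0,\ldots,N\}^d)\big)_{N\ge1}\ \text{ is tight in }(0,\infty).\label{eq:known2}
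\end{align}
This exponent governs the large-scale geometry of the graph. Balls of radius $r$ contain about $r^{d/\theta}$ vertices \cite{B3}. The metric has a scaling limit \cite{DFH1}, whose Hausdorff dimension is $d/\theta$ \cite{DFH1,B3} and whose geodesics have Euclidean dimension $\theta$ \cite{DFH2}.

The exponent is constructed by subadditivity, which says little about its value. It is continuous and strictly decreasing in $\beta$ \cite{B2}. For $\beta\geq 2$ it lies between $c_d/\log\beta$ and $C_d/\log\beta$ \cite{B1}, and for $d=1$ it equals $1-\beta+o(\beta)$ as $\beta\to0$ \cite{B2}. The exact relation between $\beta$ and $\theta$ is singled out in \cite{B2} as a major open problem. In this paper we find this relation up to a universal factor in $\beta$, and we find it exactly in the limit of high dimension.

\subsection{Main results}

We write $v_d$ for the volume of the unit ball in $\R^d$.

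\begin{theorem}\label{thm:main}
There exist constants $0<c<C<\infty$ such that for all dimensions $d\ge1$ and all $\beta>0$, the exponent $\theta=\theta(d,\beta)$ satisfies
\begin{equation}\label{eq:main}
c\,\beta v_d^2\ \le\ \sqrt{\frac{\theta}{d}}\;\,4^{d/\theta}\,\Big(1-4^{1-1/\theta}\Big)^{\frac{d+1}{2}}\ \le\ C\,\beta v_d^2 .
\end{equation}
\end{theorem}

The theorem leaves a bounded factor in $\beta$ undetermined, so the exact value of $\theta$ in a fixed dimension remains open. But this factor does not depend on $d$, and it disappears when we take $d$-th roots and let $d\to\infty$.

\begin{theorem}\label{thm:highd}
There exists a constant $C<\infty$ such that for all $d\ge2$ and all $\beta>0$,
\[
\bigg|\,\theta(d,\beta)-\frac{\log4}{\log\big(2+\sqrt{4+\lambda^2}\big)}\,\bigg|\le C\,\frac{\log d}{d},\qquad\text{where }\lambda=(\beta v_d^2)^{1/d}.
\]
\end{theorem}

As $\lambda$ runs through $(0,\infty)$, the limiting formula takes every value in $(0,1)$. So it describes the whole interpolation between linear and subpolynomial distances. Since $v_d^{2/d}\sim2\pi e/d$, this interpolation takes place at intensities $\beta\approx(\lambda d/(2\pi e))^d$.

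Theorem \ref{thm:main} also determines the growth exponent and Hausdorff dimension $d/\theta$ up to a bounded error.

\begin{corollary}\label{cor:dimension}
For all $d\geq 1$ and $\beta>0$, the equation $q^{-1/2}\,4^{q}\,(1-4^{1-q/d})^{(d+1)/2}=\beta v_d^2$ has a unique solution $q_\star\in(d,\infty)$, and
\[
\Big|\frac{d}{\theta(d,\beta)}-q_\star\Big|\le C\min\Big\{1,\frac{q_\star-d}{d}\Big\}
\]
for a universal constant $C$. For fixed $d$, with implicit constants depending only on $d$,
\[
1-\theta\asymp\beta^{\frac{2}{d+1}}\quad\text{for }\beta\le1,\qquad
\frac{d}{\theta}=\log_4\beta+\frac12\log_4\log\beta+O(1)\quad\text{for }\beta\ge2 .
\]
\end{corollary}

By \cite[Section 7]{B1}, the connection probabilities $\beta\|u-v\|^{-2d}\wedge1$ and $1-\exp(-\beta\|u-v\|^{-2d})$, with nearest-neighbor edges open, lead to the same exponent. So our results cover these models too.

\subsection{The continuous model and the idea of the proof}\label{sec:cts}

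Let $\mu(\md x\,\md y)=\|x-y\|^{-2d}\,\md x\,\md y$. This measure on $\R^d\times\R^d$ is invariant under similarities of $\R^d$. Let $\cE$ be a Poisson process with intensity $\frac\beta2\mu$. We call its points \emph{edges}, and they may be crossed in either direction. As in \cite[Section 1.2]{B1}, we realize the random graph by joining $u$ and $v$ with $\|u-v\|_\infty\ge2$ when some edge has one endpoint in $u+[0,1)^d$ and the other in $v+[0,1)^d$.

Apart from \eqref{eq:known1} and \eqref{eq:known2}, we use two standard facts about Poisson processes.
\begin{itemize}
\item The Mecke formula \cite[Chapter 4]{LP}: for $F\ge0$, the expectation of $\sum_{e\in\cE}F(e,\cE\setminus\{e\})$ is the integral of $\E[F(e,\cE)]$ against the intensity measure.
\item The BK inequality \cite{vdB}: the probability that two increasing events are witnessed by disjoint finite sets of points is at most the product of their probabilities. The case of $\sigma$-finite intensity follows from that of finite intensity by monotone convergence.
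\end{itemize}

To see where \eqref{eq:main} comes from, pretend that traveling a Euclidean distance $r$ costs $r^\alpha$, for a trial exponent $\alpha\in(0,1)$. An edge $(x,y)$ is then a shortcut from $\mz$ to $z$ if $\|x\|^\alpha+\|z-y\|^\alpha<\|z\|^\alpha$. Put
\begin{equation}\label{eq:I}
q=\frac d\alpha,\qquad k=1-4^{1-1/\alpha},\qquad I=I_d(\alpha)=v_d^2\,\sqrt q\;4^{-q}\,k^{-\frac{d+1}{2}} .
\end{equation}
Theorem \ref{thm:main} says that $\beta I_d(\theta)\asymp1$. In Section \ref{sec:upper} we show that the mean number of shortcuts is at least of order $\beta I$. If this is large, then using shortcuts at all scales gives $\theta\le\alpha$.

The converse is harder, because many edges may shorten a path together although none of them is a shortcut by itself. To control this, we write $\|x-y\|^{-2d}$ as a mixture of Gaussian kernels. Each edge then carries a mark, which records its Gaussian component, and we split a path at the edge with the largest mark. Since convolutions of Gaussians are explicit, the resulting integrals over $\R^{2d}$ reduce to a function of two variables that does not involve $d$. This is done in Section \ref{sec:gauss}. In Section \ref{sec:lower} we deduce that $\theta\ge\alpha$ if $\beta I$ is small, and Section \ref{sec:proofs} combines the two bounds.

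\subsection{Notation}

Throughout, $c$ and $C$ are positive and finite \emph{universal} constants, which may change from line to line. They never depend on $d$, $\beta$ or $\alpha$. In Sections \ref{sec:upper}--\ref{sec:lower} we fix $d$ and $\alpha\in(0,1)$ and use the abbreviations \eqref{eq:I}. Note that $q>d\ge1$. Since $4^x\ge1+x$ for $x\geq 0$, we also have $1-\alpha\le k<1$. For $x\in\R^d$, the vector $\lfloor x\rfloor$ is obtained by rounding each coordinate down, and $e_1$ is the first standard unit vector.

\subsection{Related work}

Distances in long-range percolation with decay $\|u-v\|^{-s}$ were studied by Benjamini and Berger \cite{BB} and by Coppersmith, Gamarnik, and Sviridenko \cite{CGS}. They are polylogarithmic for $d<s<2d$, with an explicit exponent found by Biskup \cite{Bi1,Bi2}, and they are linear for $s>2d$ \cite{Be}. In these regimes the exponents do not depend on $\beta$. For $s=2d$, a polynomial upper bound goes back to \cite{CGS}. B\"aumler and Hutchcroft \cite{BH} recently showed that a distance exponent exists for a wide class of self-similar quotients of the line, which includes the present model with $d=1$. They also survey the few cases in which its value is known.

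Several of our ingredients are familiar. Building a short path by filling gaps recursively with long edges is the idea behind the upper bounds in \cite{CGS,Bi1,DS}. Bounding distances from below by splitting a path at its longest edge is a technique of Trapman \cite{Tr}, Biskup \cite{Bi2}, and Chatterjee and Dey \cite{CD}. Hallatschek and Fisher \cite{HF} used a related non-rigorous self-consistency argument for long-range dispersal, and writing a power as a mixture of Gaussians is classical. What we add is the ordering of edges by their Gaussian marks, the inequality of Lemma \ref{lem:G}, and an induction that loses only a universal factor in $\beta$.

\section{The upper bound on the distance exponent}\label{sec:upper}

The aim of this section is the following bound. We count shortcuts in Section \ref{sec:count} and assemble them into paths in Section \ref{sec:recursive}.

\begin{proposition}\label{prop:upper}
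There is a universal constant $C_0$ such that $\beta I_d(\alpha)\ge C_0$ implies $\theta(d,\beta)\le\alpha$.
\end{proposition}

\subsection{Counting shortcuts}\label{sec:count}

\begin{lemma}\label{lem:integrals}
Let $R=\|x-z\|>r>0$. Then
\begin{equation}\label{eq:ball}
\int_{\|y-z\|\le r}\frac{\md y}{\|x-y\|^{2d}}=v_d\Big(\frac{r}{R^2-r^2}\Big)^d,
\end{equation}
and at least half of this integral comes from points with $\|x-y\|\le(R^2-r^2)/R$. Furthermore, if $\xi$ is uniform on the unit sphere of $\R^d$ and $a>b\ge0$, then
\begin{equation}\label{eq:sphere}
\E\big[(a-b\xi_1)^{-(d-1)}\big]=(a^2-b^2)^{-\frac{d-1}2},\qquad
\E\big[(a-b\xi_1)^{-d}\big]=a\,(a^2-b^2)^{-\frac{d+1}2}.
\end{equation}
\end{lemma}

\begin{proof}
The inversion $y\mapsto(y-x)/\|y-x\|^2$ has Jacobian $\|x-y\|^{-2d}$. It maps the domain of integration to a ball of radius $r/(R^2-r^2)$ whose center has norm $R/(R^2-r^2)$. At least half of this ball is farther from the origin than its center. This proves the first two claims.

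For $d=1$, one checks \eqref{eq:sphere} directly. For $d\ge2$, the angle $\varphi=\arccos\xi_1$ has density proportional to $\sin^{d-2}\varphi$. Define $\varphi'\in[0,\pi]$ by $\cos\varphi'=(a\cos\varphi-b)/(a-b\cos\varphi)$. Then
\[
\frac{\sin\varphi'}{\sin\varphi}=\frac{\md\varphi'}{\md\varphi}=\frac{\sqrt{a^2-b^2}}{a-b\cos\varphi},
\]
which gives the first identity. The second follows by differentiating in $a$.
\end{proof}

For $z_1,z_2\in\R^d$ at distance $\ell>0$, let $S(z_1,z_2)$ be the set of pairs $(x,y)$ with
\[
\|x-z_1\|\le\tfrac58\ell,\qquad\|z_2-y\|\le\tfrac58\ell,\qquad\tfrac14k\ell\le\|x-y\|\le8k\ell,
\]
and let $W(x,y)=\big(\|x-z_1\|^\alpha+\|z_2-y\|^\alpha\big)/\ell^\alpha$. Put $\delta=k/(16q)$.

\begin{lemma}\label{lem:count}
For all real $j\in[0,q+1]$,
\[
\mu\big(S(z_1,z_2)\cap\{W\le1+(j-1)\delta\}\big)\ge c\,e^{cj}\,I .
\]
\end{lemma}

\begin{proof}
By invariance we may take $z_1=\mz$ and $z_2=z=e_1$. Let $J=[\frac12,\frac12+\frac1{8\sqrt q}]\subset[\frac12,\frac58]$. For $t\in J$ and $|\eta|\le k/16$, set
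\[
\rho=t^{1/\alpha},\qquad r_\eta=(1-t+\eta)^{1/\alpha}.
\]
Both radii are at most $\frac58$. If $\|x\|=\rho$ and $\|y-z\|\le r_\eta$, then $W(x,y)\le1+\eta$.

The function $t\mapsto1-t^{1/\alpha}-(1-t)^{1/\alpha}$ is concave, vanishes at $t=1$, and has its maximum $1-\sqrt{1-k}\ge k/2$ at $t=\frac12$. Hence $1-\rho-r_0\ge\frac38k$ and $(\rho+r_0)^2\ge1-k$. Also $\partial_\eta r_\eta\le\frac1\alpha(\frac58)^{1/\alpha-1}\le2$, so that
\begin{equation}\label{eq:gap}
|r_\eta-r_0|\le k/8,\qquad1-\rho-r_\eta\ge k/4 .
\end{equation}

For $x=\rho\xi$ with $\|\xi\|=1$, let $R=\|x-z\|\in[\frac38,2]$ and $h_\eta=R^2-r_\eta^2$. Then $h_0=a-b\xi_1$ with $a=1+\rho^2-r_0^2\ge1$ and $b=2\rho$, and
\[
a^2-b^2=\big(1-(\rho+r_0)^2\big)\big(1-(\rho-r_0)^2\big)\le k .
\]
By \eqref{eq:sphere}, the mean of $h_0$ under the law of $\xi$ weighted by $h_0^{-d}$ is $(a^2-b^2)/a\le k$. Call $x$ \emph{good} if $\|x\|^\alpha\in J$ and $h_0\le2k$. Markov's inequality and \eqref{eq:sphere} give
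\[
\E\big[h_0^{-d}\,\ind\{h_0\le2k\}\big]\ge\tfrac12\,\E\big[h_0^{-d}\big]\ge\tfrac12\,k^{-\frac{d+1}2}.
\]
Let $F_\eta(x)=v_d(r_\eta/h_\eta)^d$ be the integral \eqref{eq:ball} with $r=r_\eta$. The shell $\{\|x\|^\alpha\in\md t\}$ has volume $qv_d\rho^d\,\md t/t$. Therefore
\begin{equation}\label{eq:F0}
\int_{x\text{ good}}F_0(x)\,\md x\ \ge\ \frac{q\,v_d^2}{2}\,k^{-\frac{d+1}2}\int_J\big(t(1-t)\big)^q\,\md t\ \ge\ cI,
\end{equation}
where we used that $4t(1-t)\ge1-\frac1{16q}$ on $J$.

For good $x$, \eqref{eq:gap} gives $\frac3{32}k\le h_\eta\le3k$. Thus
\[
\partial_\eta\log F_\eta(x)=\frac{q}{1-t+\eta}\cdot\frac{R^2+r_\eta^2}{h_\eta}\in\Big[\frac c\delta,\frac C\delta\Big].
\]
With $\eta=(j-1)\delta$, it follows that $F_\eta(x)\ge ce^{cj}F_0(x)$. By Lemma \ref{lem:integrals}, at least half of $F_\eta(x)$ comes from points $y$ with $\|x-y\|\le h_\eta/R\le8k$. By \eqref{eq:gap}, these points also satisfy $\|x-y\|\ge k/4$, so that $(x,y)\in S(\mz,z)$. Integrating over good $x$ and using \eqref{eq:F0} proves the lemma.
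\end{proof}

\subsection{A recursive construction of short paths}\label{sec:recursive}

\begin{proof}[Proof of Proposition \ref{prop:upper}]
Let $L(\ell)=\lfloor\log_{8/5}\ell\rfloor$. Give each edge $(x,y)\in\cE$ the \emph{level} $L(\|x-y\|/k)+U$, where $U$ is uniform on $\{-5,\ldots,5\}$, independently for different edges. The edges of different levels form independent Poisson processes. For $z_1,z_2\in\R^d$ at distance $\ell$, let $X(z_1,z_2)$ be one plus the graph distance between $\lfloor z_1\rfloor$ and $\lfloor z_2\rfloor$, when only nearest-neighbor edges and edges of level at most $L(\ell)$ may be used. Note that $X(z_1,z_2)\le\ell+2$.

Since $(8/5)^5>8$, an edge in $S(z_1,z_2)$ has level $L(\ell)$ with probability $\frac1{11}$. Among the edges of this level in $S(z_1,z_2)\cap\{W\le1+q\delta\}$, let $(x,y)$ be one that minimizes $W$. If there is no such edge, let $x=y=(z_1+z_2)/2$, for which $W=2^{1-\alpha}\le2-\alpha$. In both cases $W_\star=W(x,y)$ is at most $1+k=1+16q\delta$. By Lemma \ref{lem:count},
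\[
\p\big(W_\star>1+(j-1)\delta\big)\le\exp(-c\beta Ie^{cj})\qquad\text{for }0\le j\le q+1 .
\]
Integrating the tail, we find that
\[
\E[W_\star]\le1-\delta+\delta\Big(\int_0^\infty\exp(-c\beta Ie^{cj})\,\md j+16q\exp(-c\beta Ie^{cq})\Big)\le1-\frac\delta2
\]
as soon as $\beta I$ exceeds a universal constant $C_0$.

The distances $\|x-z_1\|$ and $\|z_2-y\|$ are at most $\frac58\ell$. So, given $(x,y)$, the variables $X(z_1,x)$ and $X(y,z_2)$ involve only edges of level less than $L(\ell)$, and these edges are independent of $(x,y)$. Moreover,
\[
X(z_1,z_2)\le X(z_1,x)+X(y,z_2).
\]
Let $\ell_0=(2/\delta)^{1/\alpha}$ and $K=\ell_0+2$. We claim that $\E[X(z_1,z_2)]\le K(\ell^\alpha+1)$. This is clear for $\ell\le\ell_0$. For $\ell>\ell_0$ it follows by induction on $L(\ell)$, because
\[
\E[X(z_1,z_2)]\le K\big(\E[W_\star]\,\ell^\alpha+2\big)\le K\big(\ell^\alpha-\tfrac\delta2\ell^\alpha+2\big)\le K(\ell^\alpha+1).
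\]
Hence $\E[D(\mz,u)]\le K(\|u\|^\alpha+1)$ for all $u$, and \eqref{eq:known1} gives $\theta\le\alpha$.
\end{proof}

\section{A Gaussian decomposition of the kernel}\label{sec:gauss}

This section contains the estimates behind the lower bound on $\theta$. They are collected in Proposition \ref{prop:tilt}, and their core is the inequality of Section \ref{sec:twovar}. We use the parameters
\[
p=\frac2\alpha-1>1,\qquad B=\frac{1+k}{k},\qquad n=\frac{dB}2,\qquad\tau=qB=n(p+1),\qquad Q=\frac{dp}2=q-\frac d2 .
\]
In terms of $p$ we have $k=1-2^{1-p}$. The following bounds will be used repeatedly:
\begin{equation}\label{eq:param}
\frac k2\le1-\frac1p\le2k,\qquad\frac q2\le Q\le q,\qquad1\le n\le\frac dk,\qquad nk\ge\frac12,\qquad np=QB\ge q .
\end{equation}
The first follows from $\frac{x}{2+x}\le1-2^{-x}\le\min\{1,x\}$ with $x=p-1$, and the others are immediate.

\subsection{Marks and the tilted measure}

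For $m>0$ and $v\in\R^d$, let
\[
\kappa_m(v)=\frac{p+1}{\Gamma(d)}\Big(\frac{n}{km^{p+1}}\Big)^d\exp\Big(-\frac{n\|v\|^2}{km^{p+1}}\Big),\qquad\text{so that}\qquad\int_0^\infty\kappa_m(v)\,\frac{\md m}m=\frac1{\|v\|^{2d}} .
\]
We can therefore give each edge $(x,y)$ a \emph{mark} $m$ in such a way that the marked edges form a Poisson process with intensity $\frac\beta2\kappa_m(y-x)\,\md x\,\md y\,\frac{\md m}m$. The normalization is chosen so that an edge with mark $m$ is most useful for bridging a gap $z$ with $\|z\|^\alpha\approx m$.

Fix $z\ne\mz$. An edge $(x,y)$, used on the way from $\mz$ to $z$, leaves the two gaps $u=x$ and $w=z-y$. On the space of triples $(m,u,w)$ we define
\[
\mu_z=\kappa_m(z-u-w)\,\frac{\md m}m\,\md u\,\md w,\qquad
V=\frac\tau m\big(\|u\|^\alpha+\|w\|^\alpha-\|z\|^\alpha\big),\qquad\nu_z=e^{-V}\mu_z .
\]
The \emph{main region} is
\[
\cM_z=\Big\{\frac{\|u\|^\alpha}m\in[0.4,0.6],\ \ \frac{\|w\|^\alpha}m\in[0.4,0.6],\ \ \frac{\|z\|^\alpha}m\in[0.9,1.1]\Big\}.
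\]
A \emph{window} is a set of the form $\cW=\{m_0\le m\le2m_0\}$ with $m_0>0$. Note that $\cM_z$ is contained in a window.

\begin{proposition}\label{prop:tilt}
For all $z\ne\mz$, all windows $\cW$, and all $a\in\R$,
\begin{align}
\nu_z(\cW)&\le C\sqrt q\,I,\label{eq:tilt1}\\
\nu_z(\cW\setminus\cM_z)&\le Cq^{-2}I,\label{eq:tilt2}\\
\mu_z\big(\cM_z\cap\{V\le a\}\big)&\le Ce^{a}I.\label{eq:tilt3}
\end{align}
\end{proposition}

\subsection{An inequality in two variables}\label{sec:twovar}

For $t_1,t_2>0$, define
\[
T=(k+t_1^p+t_2^p)^{1/p},\qquad G(t_1,t_2)=\log\frac{4t_1t_2}{T}-B\,(t_1+t_2-T).
\]
At $t_1=t_2=\frac12$ we have $T=1$ and $G=0$. The next lemma shows that this is the global maximum, with bounds that are uniform in $p$.

\begin{lemma}\label{lem:G}
For all $0<t_1\le t_2$,
\begin{align}
G(t_1,t_2)&\le-c\min\big\{1,\ \log^2(2t_1)+\log^2(2t_2)\big\},\label{eq:G1}\\
e^{G(t_1,t_2)}&\le C\,\frac{t_1t_2}{T}\,e^{-t_1/2}.\label{eq:G2}
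\end{align}
\end{lemma}

\begin{proof}
Put $y_i=t_i/T$, so that $y_1^p+y_2^p<1$. Since $\partial\log T/\partial\log t_i=y_i^p$, we have
\begin{equation}\label{eq:dG}
\frac{\partial G}{\partial\log t_i}=(1-y_i^p)(1-E_i),\qquad\text{where }E_i=Bt_i\,\frac{1-y_i^{p-1}}{1-y_i^p}.
\end{equation}
We need two facts about $E_i$. First, $a\mapsto1-y_i^a$ is concave and vanishes at $a=0$. With \eqref{eq:param} this gives $E_i\ge Bt_i(1-\frac1p)\ge t_i/2$. Second,
\begin{equation}\label{eq:E}
E_i=B\sqrt{Tt_i}\;\psi(y_i),\qquad\text{where }\psi(e^{-2x})=\frac{\sinh((p-1)x)}{\sinh(px)} .
\end{equation}
The function $\psi$ is increasing on $(0,1)$, because $x\coth x$ is increasing on $(0,\infty)$.

We start with the diagonal $t_1=t_2=s$, where we drop the index $i$. Here $T$ and $y$ increase with $s$, so $E/\sqrt s$ is increasing by \eqref{eq:E}. At $s=\frac12$ we have $E=Bk/(1+k)=1$. Thus $E\ge\sqrt{2s}$ for $s\ge\frac12$, and $E\le\sqrt{2s}$ for $s\le\frac12$. As $2(1-y^p)\ge1$, integrating \eqref{eq:dG} from $\frac12$ to $s$ gives, in both cases,
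\begin{equation}\label{eq:diag}
G(s,s)\le\log(2s)-2\big(\sqrt{2s}-1\big)\le-c\min\{1,\log^2(2s)\}.
\end{equation}

Now let $t_1<t_2$, and let $\sigma_0=\log(t_2/t_1)$. Move the point along the flow
\[
(\log t_1)'=1-y_2^p,\qquad(\log t_2)'=-(1-y_1^p).
\]
Then $t_1$ increases, $t_2$ decreases, and $\sigma=\log(t_2/t_1)$ decreases at a speed between $1$ and $2$. So the flow reaches the diagonal at a point $(s,s)$, and $t_1\le s\le t_2$ until then. By \eqref{eq:E} we have $E_2\ge e^{\sigma/2}E_1$. Hence
\[
G'=(1-y_1^p)(1-y_2^p)(E_2-E_1)\ \ge\ \frac12\,(1-y_2^p)\,\frac{t_1}2\,\frac\sigma2\ \ge\ 0 .
\]
If $s\notin[0.4,0.6]$, then the initial value of $G$ is at most $G(s,s)\le-c$, and \eqref{eq:G1} holds.

Suppose that $s\in[0.4,0.6]$. Once $\sigma\le0.4$, we have $\frac14\le t_1\le t_2\le1$. Then $k+t_1^p\ge\frac1{16}$, since either $p\le2$ or $k\ge\frac12$. It follows that $1-y_2^p=(k+t_1^p)/(k+t_1^p+t_2^p)\ge\frac1{17}$, and so $G'\ge c\sigma$ on this last part of the flow. The initial value of $G$ is therefore at most $G(s,s)-c\min\{1,\sigma_0^2\}$. The initial point also satisfies $|\log(2t_i)|\le|\log(2s)|+\sigma_0$. Together with \eqref{eq:diag}, this proves \eqref{eq:G1}.

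For \eqref{eq:G2}, the triangle inequality for the $p$-norm gives $T\le k^{1/p}+2^{1/p}t_1+(t_2-t_1)$. Hence
\[
B(t_1+t_2-T)\ge B(2-2^{1/p})\,t_1-Bk^{1/p}.
\]
By \eqref{eq:param}, we have $B(2-2^{1/p})\ge B(1-\frac1p)\ge\frac12$ and $Bk^{1/p}\le2k^{-(1-1/p)}\le2k^{-2k}\le C$.
\end{proof}

\subsection{Comparison with Gaussian functions}

For $x\in\R^d$ and $t>0$, let
\[
f(x)=\exp(-\tau\|x\|^\alpha),\qquad g_t(x)=\exp\big(-n\|x\|^2t^{-p}-npt\big).
\]
If $\zeta=\|x\|^\alpha>0$, then $\|x\|^2=\zeta^{p+1}$, and so
\[
\frac{g_t(x)}{f(x)}=R(t,\zeta)\coloneqq\exp\big(-n\zeta\,\phi(t/\zeta)\big),\qquad\text{where }\phi(\rho)=\rho^{-p}+p\rho-p-1 .
\]
Since $\phi(\rho)\ge p(\rho-1-\log\rho)\ge p(\sqrt\rho-1)^2$, we have
\begin{equation}\label{eq:R}
R(t,\zeta)\le\exp\big(-np\,(\sqrt t-\sqrt\zeta)^2\big).
\end{equation}

\begin{lemma}\label{lem:mixture}
For all $x\ne\mz$,
\begin{equation}\label{eq:mix1}
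f(x)\le Cp\int_0^\infty\sqrt{1+nt}\;g_t(x)\,\frac{\md t}t,
\end{equation}
and this remains true if the integral is restricted to $t>\|x\|^\alpha$, or to $t<\|x\|^\alpha$. Furthermore, for all $\zeta_0>0$ and all $T$ with $nT\ge\frac12$,
\begin{equation}\label{eq:mix2}
\int_{\zeta_0}^{2\zeta_0}R(T,\zeta)\,\frac{\md\zeta}\zeta\le\frac{C\,\chi(T)}{p\sqrt{nT}},\qquad\text{where }\chi(T)=\ind\big\{\tfrac14\zeta_0\le T\le8\zeta_0\big\}+\frac1{nT}.
\end{equation}
\end{lemma}

\begin{proof}
We have $\phi(e^{y/p})=e^{-y}-1+p(e^{y/p}-1)$. This is at most $2y^2$ for $|y|\le1$, and at least $e^{-y}-1+y\ge c\min\{y^2,|y|\}$ for all $y$.

For \eqref{eq:mix1}, put $\zeta=\|x\|^\alpha$ and substitute $t=\zeta e^{y/p}$, so that $p\,\md t/t=\md y$. On each of the two intervals $0<\pm y<(1+n\zeta)^{-1/2}$, we have $g_t(x)\ge e^{-2}f(x)$ and $1+nt\ge(1+n\zeta)/e$. So either interval alone gives the bound.

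For \eqref{eq:mix2}, suppose first that $\frac14\zeta_0\le T\le8\zeta_0$. Then $\zeta\ge T/8$, and the substitution $T=\zeta e^{y/p}$ bounds the integral by
\[
\frac1p\int_\R\exp\big(-c\,nT\min\{y^2,|y|\}\big)\,\md y\le\frac{C}{p\sqrt{nT}} .
\]
Otherwise $\zeta\le T/4$ or $\zeta\ge4T$ throughout the integral. Then \eqref{eq:R} bounds the integral by $e^{-npT/4}\le Cp^{-1}(nT)^{-3/2}$.
\end{proof}

\subsection{The proof of Proposition \ref{prop:tilt}}

\begin{proof}[Proof of \eqref{eq:tilt1} and \eqref{eq:tilt2}]
For fixed $m$, rescale $u$, $w$ and $z$ by the factor $m^{-1/\alpha}$. As $p+1=2/\alpha$, this turns $\kappa_m\,\md u\,\md w$ into $\kappa_1\,\md u\,\md w$. When $m$ runs through a window, $\zeta=\|z\|^\alpha/m$ runs through an interval $[\zeta_0,2\zeta_0]$. Write $z_\zeta$ for the rescaled vector, so that $\|z_\zeta\|^\alpha=\zeta$. Then
\begin{equation}\label{eq:nu}
\nu_z(\cW)=\int_{\zeta_0}^{2\zeta_0}\frac{(f*f*\kappa_1)(z_\zeta)}{f(z_\zeta)}\,\frac{\md\zeta}\zeta .
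\end{equation}
The functions $g_{t_1}$, $g_{t_2}$ and $\kappa_1$ are Gaussian, with variances proportional to $t_1^p$, $t_2^p$ and $k$. These add up to $T^p$, and we get
\[
g_{t_1}*g_{t_2}*\kappa_1=\frac{(p+1)\pi^d}{\Gamma(d)\,k^{d/2}}\Big(\frac{t_1t_2}T\Big)^{Q}e^{-QB(t_1+t_2-T)}\,g_T=A\,e^{QG(t_1,t_2)}\,g_T .
\]
Here, by $4^{-Q}=2^d4^{-q}$, $\pi^d=v_d^2\,\Gamma(\frac d2+1)^2$ and Stirling's formula,
\[
A=\frac{(p+1)\,\pi^d\,4^{-Q}}{\Gamma(d)\,k^{d/2}}\le Cp\,d^{3/2}\,v_d^2\,4^{-q}\,k^{-d/2}.
\]
Applying \eqref{eq:mix1} to both factors $f$ in the numerator of \eqref{eq:nu} yields
\begin{equation}\label{eq:nu2}
\nu_z(\cW)\le Cp^2A\iint\sqrt{(1+nt_1)(1+nt_2)}\;e^{QG}\Big(\int_{\zeta_0}^{2\zeta_0}R(T,\zeta)\,\frac{\md\zeta}\zeta\Big)\frac{\md t_1\,\md t_2}{t_1t_2}.
\end{equation}
By symmetry it suffices to integrate over $t_1\le t_2$. Since $nT\ge nk^{1/p}\ge nk\ge\frac12$, we may use \eqref{eq:mix2}. We also have $1+nt_2\le3nT$ and $1+nt_1\le n(1+t_1)$. Finally, $n\le d/k$ and $pd\le2q$ give $pA\sqrt n\le Cq^{3/2}I$. Altogether,
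\[
\nu_z(\cW)\le Cq^{3/2}I\,(J_{\rm in}+J_{\rm out}),
\]
where $J_{\rm in}$ and $J_{\rm out}$ are the parts of
\[
\iint_{t_1\le t_2}\sqrt{1+t_1}\;e^{QG}\,\chi(T)\,\frac{\md t_1\,\md t_2}{t_1t_2}
\]
inside and outside the square $[0.49,0.51]^2$.

By \eqref{eq:G1} and $\chi\le3$, we have $J_{\rm in}\le C/q$. Outside the square $G\le-c$. As $Q\ge q/2\ge\frac12$, it follows that $e^{QG}\le Ce^{-cq}e^{G/2}$ there. By \eqref{eq:G2}, for every $T_0>0$,
\[
\iint_{\substack{t_1\le t_2\\T_0\le T\le2T_0}}\sqrt{1+t_1}\;e^{G/2}\,\frac{\md t_1\,\md t_2}{t_1t_2}
\le C\int_0^\infty\sqrt{t_1(1+t_1)}\,e^{-t_1/4}\,\frac{\md t_1}{t_1}\int_0^{2T_0}\sqrt{\frac{t_2}{T_0}}\,\frac{\md t_2}{t_2}\le C .
\]
We apply this with $T_0=2^ik^{1/p}$ for $i\ge0$. The suprema of $\chi$ over the intervals $[T_0,2T_0]$ have a sum of at most $C$. Hence $J_{\rm out}\le Ce^{-cq}$, and \eqref{eq:tilt1} follows.

For \eqref{eq:tilt2}, consider first the part of \eqref{eq:nu} where the rescaled $u$ has $\|u\|^\alpha\notin[0.4,0.6]$. For such $u$, Lemma \ref{lem:mixture} lets us restrict \eqref{eq:mix1} to $t\notin[0.4,0.6]$. So this part is at most $Cq^{3/2}IJ_{\rm out}$, and the same holds for $w$.

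It remains to treat the part where $\zeta\notin[0.9,1.1]$. In \eqref{eq:nu2}, the pairs $(t_1,t_2)$ outside the square again contribute at most $Cq^{3/2}IJ_{\rm out}$. Inside the square, the triangle inequality gives $|T-1|\le0.02$. By \eqref{eq:R} and $np\ge q$, the integral over the remaining values of $\zeta$ is then at most
\[
e^{-cnp}\le\frac{Ce^{-cq/2}}{p\sqrt{nT}} .
\]
Using this in place of \eqref{eq:mix2}, we conclude that $\nu_z(\cW\setminus\cM_z)\le Cq^{3/2}e^{-cq}I\le Cq^{-2}I$.
\end{proof}

Markov's inequality and \eqref{eq:tilt1} would give \eqref{eq:tilt3} with an extra factor $\sqrt q$. To remove it, we show that $V$ is spread out under $\nu_z$.

\begin{proof}[Proof of \eqref{eq:tilt3}]
It suffices to prove that for all $a\in\R$,
\begin{equation}\label{eq:anti}
\nu_z\big(\cM_z\cap\{a-1<V\le a\}\big)\le CI .
\end{equation}
Indeed, $\mu_z=e^V\nu_z$, so \eqref{eq:tilt3} follows by summing a geometric series.

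Fix $m$ with $\|z\|^\alpha/m\in[0.9,1.1]$, and rescale as before so that $m=1$. Use polar coordinates $(u,w)=e^\eta(u_0,w_0)$ in $\R^{2d}$. Along a fixed ray, the density of $\nu_z$ with respect to $\md\eta$ is a constant multiple of $e^{H(\eta)}$, where
\[
H(\eta)=2d\eta-\tau\big(\|u\|^\alpha+\|w\|^\alpha\big)-\frac nk\|z-u-w\|^2 .
\]
Its second derivative is
\[
H''(\eta)=-\tau\alpha^2\big(\|u\|^\alpha+\|w\|^\alpha\big)-\frac nk\big(4\|u+w\|^2-2\langle z,u+w\rangle\big).
\]
Let $\eta_0=k/(4\sqrt{d\alpha})$, so that $\alpha\eta_0\le\frac14$, and suppose that $\eta$ corresponds to a point of $\cM_z$. On $[\eta-\eta_0,\eta+\eta_0]$ we then have $\|u\|^\alpha,\|w\|^\alpha\le0.6\,e^{1/4}<0.8$. Since $\|z\|^\alpha\le1.1$, both $\|u+w\|^2$ and $|\langle z,u+w\rangle|$ are at most $4\cdot0.88^{1/\alpha}\le C\alpha$ there. As $\tau\alpha\le2d/k$ and $n\le d/k$, it follows that $|H''|\le Cd\alpha/k^2\le C\eta_0^{-2}$ on this interval. Hence $H(\eta+y)+H(\eta-y)\ge2H(\eta)-C$ for $|y|\le\eta_0$, and therefore
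\[
e^{H(\eta)}\le\frac C{\eta_0}\int_\R e^{H(y)}\,\md y .
\]
The ray meets $\cM_z$ in an interval, on which $\partial_\eta V=\tau\alpha(\|u\|^\alpha+\|w\|^\alpha)\ge0.8\,d/k$. So the set in \eqref{eq:anti} occupies an $\eta$-interval of length at most $Ck/d$. It thus carries a fraction of at most $Ck/(d\eta_0)\le C/\sqrt q$ of the mass of the ray. Integrating over all rays and over $m$, and using \eqref{eq:tilt1}, we obtain \eqref{eq:anti}.
\end{proof}

\section{The lower bound on the distance exponent}\label{sec:lower}

We now prove the counterpart of Proposition \ref{prop:upper}. Section \ref{sec:chains} treats a continuous version of the distance, and Section \ref{sec:discrete} returns to the lattice.

\begin{proposition}\label{prop:lower}
There is a universal constant $c_0>0$ such that $\beta I_d(\alpha)\le c_0$ implies $\theta(d,\beta)\ge\alpha$.
\end{proposition}

\subsection{The gain of a chain}\label{sec:chains}

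A \emph{chain} from $z_1$ to $z_2$ is a finite, possibly empty, sequence of distinct edges of $\cE$, each with a direction of crossing. If the $i$-th of its $l$ edges is crossed from $x_i$ to $y_i$, then its \emph{cost} is
\[
\sum_{i=0}^l\|x_{i+1}-y_i\|^\alpha,\qquad\text{where }y_0=z_1\text{ and }x_{l+1}=z_2 .
\]
Its \emph{gain} is $\|z_1-z_2\|^\alpha$ minus its cost. So the empty chain has gain zero.

For integers $j,l\ge0$, let $\pi^l_j(z,M)$ be the probability that there is a chain from $\mz$ to $z$ that has at most $l$ edges, has all its marks at most $M$, and has gain at least $jM/\tau$. In particular $\pi_0^l=1$.

\begin{lemma}\label{lem:gain}
There is a universal constant $c_0>0$ with the following property. If $\beta I\le c_0$, then for all $l\ge0$, $z\ne\mz$ and $M>0$,
\begin{align}
&\sum_{j\ge0}e^j\,\pi_j^l(z,M)\le2\sqrt q,\label{eq:ind1}\\
&\sum_{j\ge0}e^j\big(\pi_j^l(z,M)-e^{-3j/2}\big)_+\le\frac1{\sqrt q}\qquad\text{if }\|z\|^\alpha\le0.6\,M.\label{eq:ind2}
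\end{align}
\end{lemma}

Only \eqref{eq:ind1} is needed later. The stronger bound \eqref{eq:ind2} applies to the two gaps left by an edge in the main region, and it allows the induction to close with a universal $c_0$.

\begin{proof}
We use induction on $l$. Both bounds hold for $l=0$, since $\pi_j^0=0$ for $j\ge1$. Assume that they hold for $l$, and write $\eps=\beta I$.

Let $j\ge1$, and consider a chain as in the definition of $\pi_j^{l+1}(z,M)$. It is not empty. Suppose that its edge with the largest mark $m\leq M$ is crossed from $x$ to $y$, and put $u=x$ and $w=z-y$. Removing this edge leaves a chain from $\mz$ to $x$ and a chain from $y$ to $z$. These have no edge in common, each has at most $l$ edges, and all their marks are at most $m$. If one of them has negative gain, we replace it by the empty chain. The resulting gains $\gamma_1,\gamma_2\ge0$ satisfy
\[
\gamma_1+\gamma_2-\big(\|u\|^\alpha+\|w\|^\alpha-\|z\|^\alpha\big)\ge jM/\tau .
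\]
With $i=\lfloor\tau\gamma_1/m\rfloor$ and $i'=\lfloor\tau\gamma_2/m\rfloor$, this implies $V\le i+i'+2-jM/m$. We sum over $i$, $i'$, the removed edge and its two directions. The Mecke formula, the BK inequality and translation invariance give
\begin{equation}\label{eq:rec}
\pi_j^{l+1}(z,M)\le\beta\sum_{i,i'\ge0}\int_{\{m\le M\}}\pi_i^l(u,m)\,\pi_{i'}^l(w,m)\,\ind\Big\{V\le i+i'+2-\frac{jM}m\Big\}\,\md\mu_z .
\end{equation}
Write the right-hand side as $a_j+b_j$, where $a_j$ comes from $\cM_z$ and $b_j$ from its complement.

For $\rho\ge1$ and $Y\in\R$, we have $\sum_{j\ge1}e^j\ind\{j\rho\le Y\}\le2e^{Y/\rho}\ind\{Y\ge\rho\}\le2e^{Y+1-\rho}$. Taking $\rho=M/m$, we get
\begin{equation}\label{eq:sumj}
\sum_{j\ge1}e^j\,\ind\Big\{V\le i+i'+2-\frac{jM}m\Big\}\le C\,e^{-M/m}\,e^{i+i'}e^{-V}.
\end{equation}

Outside the main region, we bound both gaps by \eqref{eq:ind1}. We cover $\{m\le M\}$ by the windows $\{2^{-r-1}M\le m\le2^{-r}M\}$, $r\ge0$, and apply \eqref{eq:tilt2} to each of them. By \eqref{eq:sumj},
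\begin{equation}\label{eq:b}
\sum_{j\ge1}e^jb_j\le C\beta\,(2\sqrt q)^2\sum_{r\ge0}e^{-2^r}q^{-2}I\le\frac{C\eps}q .
\end{equation}

In the main region, $\|u\|^\alpha$ and $\|w\|^\alpha$ are at most $0.6\,m$, so \eqref{eq:ind2} applies to both gaps. In particular $\sum_ie^i\pi_i^l(u,m)\le C$, and likewise for $w$. By \eqref{eq:sumj} and \eqref{eq:tilt1},
\[
\sum_{j\ge1}e^ja_j\le C\beta\,\nu_z(\cM_z)\le C\eps\sqrt q .
\]
Hence $\sum_{j\geq 0}e^j\pi_j^{l+1}(z,M)\le1+C\eps\sqrt q$. This gives \eqref{eq:ind1} for $l+1$ if $c_0$ is small enough.

Now suppose that $\|z\|^\alpha\le0.6\,M$. On $\cM_z$ we then have $m\le\|z\|^\alpha/0.9\le\frac23M$. So the indicator in \eqref{eq:rec} is at most
\[
\ind\{V\le i+i'+2-3j/2\}\le e^{i+i'+2-3j/2}\,e^{-V}.
\]
By \eqref{eq:ind2}, at each point of $\cM_z$ there are numbers $r_{i,i'}\geq 0$ with
\[
\pi_i^l(u,m)\,\pi_{i'}^l(w,m)\le e^{-3(i+i')/2}+r_{i,i'}\qquad\text{and}\qquad\sum_{i,i'}e^{i+i'}r_{i,i'}\le\frac C{\sqrt q}.
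\]
The term $e^{-3(i+i')/2}$ does not depend on $(m,u,w)$, so we can integrate it using \eqref{eq:tilt3}. For the term $r_{i,i'}$ we use the exponential bound on the indicator, and then \eqref{eq:tilt1}. This yields
\[
a_j\le C\beta I\sum_{i,i'\ge0}e^{-3(i+i')/2}\,e^{i+i'-3j/2}+\frac{C\beta}{\sqrt q}\,e^{-3j/2}\,\nu_z(\cM_z)\le C\eps\,e^{-3j/2}.
\]
If $c_0$ is small enough, it follows that $(\pi_j^{l+1}(z,M)-e^{-3j/2})_+\le b_j$ for $j\ge1$. The term $j=0$ in \eqref{eq:ind2} vanishes. So \eqref{eq:b} gives \eqref{eq:ind2} for $l+1$. None of the constants depends on $l$, which completes the induction.
\end{proof}

\subsection{From chains to graph distances}\label{sec:discrete}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
Fix an integer $j$ with $2\sqrt q\,e^{-j}\le\frac12$. For an integer $N\ge1$, let $M=\tau N^\alpha/(2j)$. Letting $l\to\infty$ in \eqref{eq:ind1}, we see that the following holds with probability at least $\frac12$: every chain from $\mz$ to $Ne_1$ whose marks are at most $M$ has cost at least $N^\alpha/2$.

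The number of edges with both endpoints in $[0,2N]^d$ and mark greater than $M$ is independent of this event. It is a Poisson variable with mean at most
\[
\beta\,(2N)^{2d}\int_M^\infty\kappa_m(\mz)\,\frac{\md m}m .
\]
The integral is a constant multiple of $M^{-2d/\alpha}$, so this bound does not depend on $N$. Hence, with probability bounded away from zero uniformly in $N$, every chain from $\mz$ to $Ne_1$ inside $[0,2N]^d$ has cost at least $N^\alpha/2$.

Take a shortest open path from $\mz$ to $Ne_1$ inside $\{0,\ldots,N\}^d$, and let $L$ be its length. Its steps $\{u,v\}$ with $\|u-v\|_\infty\ge2$ come from distinct edges of $\cE$, and these form a chain inside $[0,2N]^d$. A gap of this chain that corresponds to $i\ge0$ nearest-neighbor steps has length at most $\sqrt d\,(i+1)$, and so it also costs at most $\sqrt d\,(i+1)$. Summing over the gaps, the chain costs at most $\sqrt d\,(L+1)$. We conclude that
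\[
\inf_{N\ge1}\ \p\Big(\dia\big(\{0,\ldots,N\}^d\big)\ge\frac{N^\alpha}{2\sqrt d}-1\Big)>0 .
\]
By \eqref{eq:known2}, this forces $\theta\ge\alpha$.
\end{proof}

\section{The proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:upper}, we have $\beta I_d(\alpha)<C_0$ for all $\alpha\in(0,\theta)$. By Proposition \ref{prop:lower}, we have $\beta I_d(\alpha)>c_0$ for all $\alpha\in(\theta,1)$. Since $\theta\in(0,1)$ and $I_d$ is continuous, it follows that $c_0\le\beta I_d(\theta)\le C_0$. This is \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:highd}]
Define $\Phi(x)=\log4/\log(2+\sqrt{4+e^{2x}})$. Differentiating shows that $|\Phi'(x)|\le C/(1+x^2)$ on $\R$. Let $k=1-4^{1-1/\theta}$, and put
\[
x=\log\big(4^{1/\theta}\sqrt k\big),\qquad y=\log\lambda .
\]
Then $4+e^{2x}=(4^{1/\theta}-2)^2$, so that $\theta=\Phi(x)$. We have to bound $|\Phi(x)-\Phi(y)|$.

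The relation $4^{1/\theta}=2+\sqrt{4+e^{2x}}$ gives $k\ge c\min\{1,e^{2x}\}$ and $1/\theta\le C(1+x_+)$. Hence $\frac12\log\frac1{k\theta}\le C+|x|$. Taking logarithms in \eqref{eq:main}, we obtain
\[
|x-y|\le\frac1d\Big(C+\frac12\log\frac d{k\theta}\Big)\le\frac{C\log d+|x|}d .
\]
For $d\ge2$ this is at most $C+|x|/2$. So $|\Phi'|\le C/(1+x^2)$ on the whole interval between $x$ and $y$, and
\[
|\Phi(x)-\Phi(y)|\le\frac{C(\log d+|x|)}{d\,(1+x^2)}\le C\,\frac{\log d}d .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dimension}]
For $q>d$, let $k(q)=1-4^{1-q/d}$ and
\[
\Psi(q)=q\log4-\tfrac12\log q+\tfrac{d+1}2\log k(q).
\]
Since $k(q)\le\min\{1,2(q-d)/d\}$, we have
\[
\Psi'(q)=\log4-\frac1{2q}+\frac{(d+1)\log4}{2d}\cdot\frac{1-k(q)}{k(q)}\ \ge\ \frac1{2k(q)}\ \ge\ \max\Big\{\frac12,\frac d{4(q-d)}\Big\}.
\]
Thus $\Psi$ is an increasing bijection from $(d,\infty)$ onto $\R$, and $q_\star$ is well defined. Now let $q=d/\theta$. Theorem \ref{thm:main} says that $|\Psi(q)-\Psi(q_\star)|\le C$. The two lower bounds on $\Psi'$ give
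\[
|q-q_\star|\le C\qquad\text{and}\qquad\Big|\log\frac{q-d}{q_\star-d}\Big|\le\frac Cd,
\]
which together prove the first claim.

Finally, fix $d$ and allow the constants to depend on it. If $\beta\le1$, then $\Psi(q)$ is bounded above, and so is $q$. Hence $k(q)\asymp1-\theta$, and \eqref{eq:main} becomes $\beta\asymp(1-\theta)^{(d+1)/2}$. If $\beta\ge2$, then $\Psi(q)$ is bounded below, so $k(q)\asymp1$. Now \eqref{eq:main} becomes $\beta\asymp4^q/\sqrt q$, that is, $q=\log_4\beta+\frac12\log_4\log\beta+O(1)$.
\end{proof}

\end{document}
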